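\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\underline{u}}
\newcommand{\uv}{\underline{v}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\title[Optimal existence range for CNLS systems]
{The optimal range of existence for weakly coupled nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two attractively coupled cubic Schr\"odinger equations in $\R^3$ with distinct
frequencies, and we ask for which couplings a solution with two positive components exists.
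Suppose that the component with the larger frequency does not have the larger
self-interaction, as in the model for birefringent media. We prove that the couplings without
such a solution form a single interval. Its left endpoint is an explicit linear threshold,
while its right endpoint grows like the logarithm of the frequency ratio. This answers a
question of Sirakov in this case, and it tells when both components of a semiclassical state
can survive.
\end{abstract}
\maketitle

\section{Introduction}

The positive standing waves of the Schr\"odinger equation
\[
i\phi_t+\Delta\phi+|\phi|^2\phi=0\qquad\text{in $\R^3\times\R$}
\]
are completely understood. There is one for each frequency \cite{bl,strauss}, and it is unique
up to translations \cite{kwong}. The theory of semiclassical states builds on this. It
produces solutions of $-\eps^2\Delta u+V(x)u=u^3$ which look like a rescaled standing wave
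placed near a critical point of $V$ (see \cite{dpf,fw}).

In a birefringent medium light travels in two polarizations, whose amplitudes obey two coupled
equations \cite{menyuk}. Their standing waves solve
\begin{equation}\label{S}\tag{$S$}
\begin{cases}
-\Delta u+\lambda_1u=\mu_1u^3+bv^2u & \text{in $\R^3$},\\
-\Delta v+\lambda_2v=\mu_2v^3+bu^2v & \text{in $\R^3$},
\end{cases}
\end{equation}
with $\mu_1=\mu_2=1$. General $\mu_1,\mu_2>0$ occur for mixtures of Bose--Einstein
condensates. We deal with the attractive case $b>0$. There are always {\sl scalar} solutions
$(u,0)$ and $(0,v)$, and the basic question is whether there is also a {\sl vector} solution,
with both components positive. The same question governs the semiclassical system
\begin{equation}\label{Seps}\tag{$S_\eps$}
\begin{cases}
-\eps^2\Delta u+V(x)u=u^3+bv^2u & \text{in $\R^3$},\\
-\eps^2\Delta v+W(x)v=v^3+bu^2v & \text{in $\R^3$}.
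\end{cases}
\end{equation}
Montefusco, Pellacci and Squassina \cite{mps} showed that least energy solutions of
\eqref{Seps} lose one component as $\eps\to0$ when $b$ is small, and keep both when $b$ is
large.

Vector solutions of \eqref{S} exist for small and for large $b$
\cite{ac,bw,lw,mmp,sirakov}. If $\lambda_1<\lambda_2$ and $\mu_1\ge\mu_2$, an integration by
parts excludes them for $\mu_2\le b\le\mu_1$ \cite{bw,sirakov}. Sirakov \cite{sirakov} asked
for the optimal range of existence. The best general existence result is due to Ambrosetti and
Colorado \cite{ac}. It covers $b<b_-$ and $b>b_*$, where $b_-$ and $b_*$ are the couplings at
which the two scalar solutions cease to be local minima on the Nehari manifold. Further
existence, nonexistence and multiplicity results were obtained by Wei, Zhong and Zou \cite{wzz}
(see also \cite{bww,bzz}). The threshold for a {\sl least energy} solution to be vectorial is
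characterized in \cite{cz,mandel}. For equal frequencies the positive solutions are now
classified \cite{clwy,wy}. For distinct frequencies, as far as we know, it was open whether
the couplings without a vector solution form an interval, and whether $b_-$ and $b_*$ are
optimal.

In this paper we answer these questions when $\mu_1\ge\mu_2$. This includes the model of
\cite{mps} for all frequencies. The couplings without a vector solution form an interval with
endpoints $b_-$ and $b_+$, where $b_+\le b_*$. So the lower threshold of \cite{ac} is optimal.
The upper one is far from optimal: $b_*$ grows linearly in $\Lambda=\lambda_2/\lambda_1$,
whereas
\[
b_+\sim\gamma\mu_1\log\Lambda\qquad\text{as $\Lambda\to\infty$},
\]
with a constant $\gamma$ that we identify. For arbitrary $\mu_1,\mu_2$ we also find the exact
range of existence within $b\le\sqrt{\mu_1\mu_2}$.

The solutions near $b_+$ are in general not least energy solutions, and we do not find them by
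minimization. We order radial functions by the monotonicity of their ratio. In this order, a
solution for one strong coupling yields a subsolution for every stronger coupling, and degree
theory yields a solution above it. For weak coupling, the same order compares the spectrum of
the potential $bu^2+\mu_2v^2$ with that of the scalar ground state. Several tools are borrowed.
The weighted Pohozaev function and its use on a ratio of two solutions come from the scalar
uniqueness theory \cite{kl,sw}. Chen, Liu, Wei and Yang \cite{clwy} applied such functions to
the ratio of the components for equal frequencies. Continuation in the frequency was used in
\cite{bzz}. The penalization in Section \ref{sec5} is that of del Pino and Felmer \cite{dpf},
with a Hardy weight as in \cite{mvs}. The logarithm has the same origin as the one in the
singular solutions of $-\Delta u=u^3$ in $\R^3$ \cite{aviles}.

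\vskip4pt
The paper is organized as follows. Section \ref{sec2} contains the setting and the statements.
Section \ref{sec3} deals with weak coupling and Section \ref{sec4} with strong coupling. In
Section \ref{sec5} we compute the growth of $b_+$, and in Section \ref{sec6} we return to
semiclassical states.

\section{The functional framework and main statements}\label{sec2}

Let $\mu_1,\mu_2>0$. Unless otherwise stated, we assume
\[
0<\lambda_1<\lambda_2,\qquad \Lambda=\lambda_2/\lambda_1 .
\]
A {\sl positive solution} of \eqref{S} is a solution $(u,v)\in H^1\times H^1$ with $u,v>0$,
where $H^1=H^1(\R^3)$. By \cite{bs}, $u$ and $v$ are radially decreasing about a common point,
which we take as the origin. They are smooth and decay exponentially. We write $\HH$ for the
space of radial pairs in $H^1\times H^1$, and we set
\[
\B=\{b>0:\ \text{\eqref{S} has a positive solution}\}.
\]
By scaling, $\B$ depends only on $\mu_1,\mu_2,\Lambda$.

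Let $U$ be the unique positive radial solution in $H^1$ of $-\Delta U+U=U^3$. The operator
$-\Delta+1-3U^2$ has no radial kernel \cite{kwong}. We put
$U_\lambda(x)=\sqrt\lambda\,U(\sqrt\lambda x)$ and
\[
\tau(\lambda)=\inf_{\phi\in H^1\setminus\{0\}}
\frac{\int|\nabla\phi|^2+\lambda\phi^2}{\int U^2\phi^2},\qquad
b_-=\mu_2\,\tau(1/\Lambda),\qquad b_*=\mu_1\,\tau(\Lambda).
\]
Since $\tau(1)=1$ and $\tau(\Lambda)\ge\Lambda/U(0)^2$, we have
\begin{equation}\label{elem}
b_-<\mu_2,\qquad \mu_1<b_*<\mu_1\Lambda,\qquad b_*\ge\mu_1\Lambda/U(0)^2 .
\end{equation}
We will use three known facts.
\begin{itemize}
\item[(K1)] If $0<b<\min\{b_-,b_*\}$ or $b>\max\{b_-,b_*\}$, then $b\in\B$ \cite{ac}.
\item[(K2)] If $\mu_2\le b\le\mu_1$, then $b\notin\B$ \cite{bw,sirakov}. Indeed, a solution
satisfies $\int uv\,[(\mu_1-b)u^2+(b-\mu_2)v^2+\lambda_2-\lambda_1]=0$.
\item[(K3)] If $\lambda_1=\lambda_2$ and $b>\max\{\mu_1,\mu_2\}$, the only positive radial
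solution is $(c_1U_{\lambda_2},c_2U_{\lambda_2})$, where $c_1,c_2>0$ and
$\mu_1c_1^2+bc_2^2=bc_1^2+\mu_2c_2^2=1$ \cite{wy}.
\end{itemize}

Our first result holds for all $\mu_1,\mu_2$.

\begin{theorem}\label{weak}
Let $0<b\le\sqrt{\mu_1\mu_2}$. Then $b\in\B$ if and only if $b<\min\{b_-,b_*\}$.
\end{theorem}

The main result describes the whole of $\B$.

\begin{theorem}\label{main}
Assume $\mu_1\ge\mu_2$. Then there exists $b_+\in(\mu_1,b_*]$ such that \eqref{S} has
\begin{itemize}
\item[(i)] a positive solution if $0<b<b_-$ or $b>b_+$;
\item[(ii)] no positive solution if $b_-\le b<b_+$.
\end{itemize}
If $b_+<b_*$, then there is a positive solution for $b=b_+$ as well.
\end{theorem}

In order to locate $b_+$, we introduce the problem
\begin{equation}\label{S0}\tag{$S_0$}
-\Delta u=v^2u,\qquad -\Delta v+v=u^2v\quad\text{in $\R^3$},\qquad
u,v\to0\quad\text{as $|x|\to\infty$}.
\end{equation}

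\begin{theorem}\label{asym}
Problem \eqref{S0} has exactly one positive radial solution $(u_0,v_0)$, and
$\gamma=\lim_{|x|\to\infty}|x|^2u_0(x)^2$ belongs to $(0,\infty)$. For $\mu_1\ge\mu_2$ the
following facts hold.
\begin{itemize}
\item[(i)] Uniformly with respect to $\mu_1$ and $\mu_2$,
\[
\lim_{\Lambda\to\infty}\frac{b_+}{\mu_1\log\Lambda}=\gamma .
\]
In particular $b_+<b_*$ for large $\Lambda$.
\item[(ii)] If $b_+<b<b_*$, then \eqref{S} has at least two positive radial solutions.
\end{itemize}
\end{theorem}

Finally, let $V,W$ be H\"older continuous functions on $\R^3$ with positive infimum. If
$V(z)\ne W(z)$, we denote by $b_\pm(z)$ the thresholds corresponding to $\mu_1=\mu_2=1$ and
$\Lambda=\max\{V(z)/W(z),W(z)/V(z)\}$.

\begin{theorem}\label{semi}
Let $z\in\R^3$ with $V(z)\ne W(z)$.
\begin{itemize}
\item[(a)] Let $b_-(z)\le b<b_+(z)$, and let $(u_\eps,v_\eps)\in H^1\times H^1$ be nonnegative
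solutions of \eqref{Seps} with $\int u_\eps^4+v_\eps^4\le C\eps^3$. Then
$\min\{u_\eps(x_\eps),v_\eps(x_\eps)\}\to0$ whenever $\eps\to0$ and $x_\eps\to z$.
\item[(b)] Let $b>b_+(z)$, and let $V,W$ be bounded and radial about $z$. Then there are
$C,\sigma>0$ such that, for small $\eps$, \eqref{Seps} has a positive solution with
$\int u_\eps^4+v_\eps^4\le C\eps^3$ and $u_\eps(z),v_\eps(z)\ge\sigma$.
\end{itemize}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item For $\mu_1=\mu_2=1$, least energy solutions are scalar when $b<\Lambda^{1/4}$
\cite{mmp,mps}. Thus, for large $\Lambda$, vector states exist at couplings far below those at
which they can minimize the energy.
\item Part (a) of Theorem \ref{semi} is not restricted to least energy solutions, and part (b)
shows that its upper threshold cannot be improved.
\item We do not determine $\B\cap(\sqrt{\mu_1\mu_2},\infty)$ when $\mu_1<\mu_2$. We also do not
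decide whether $b_+\in\B$ when $b_+=b_*$.
\end{enumerate}
\end{remarks}

\section{Proof of Theorem \ref{weak}}\label{sec3}

We regard radial functions as functions of $r=|x|$. Integrals without limits are over $\R^3$.
For positive radial functions we write
\[
f\succeq g\qquad\text{if $f/g$ is nonincreasing.}
\]
A function is {\sl of type} $(+,-)$ if, for some $R\in[0,\infty]$, it is nonnegative on $(0,R)$
and nonpositive on $(R,\infty)$. We put $\langle f\rangle_m=\int fm/\int m$. Chebyshev's
inequality states that $\langle f\rangle_{m_2}\ge\langle f\rangle_{m_1}$ if $f$ is
nonincreasing and $m_2\succeq m_1$. It is strict if $f$ is strictly decreasing and $m_2/m_1$ is
not constant.

Let $\D$ be the set of positive, nonincreasing, exponentially decaying radial functions of
class $C^1$. A {\sl profile} with frequency $\lambda>0$ and potential $Q\in\D$ is a positive
radial solution $\psi\in H^1$ of $-\Delta\psi+\lambda\psi=Q\psi$. The components of a positive
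solution of \eqref{S} are profiles with potentials
\[
Q_1=\mu_1u^2+bv^2,\qquad Q_2=bu^2+\mu_2v^2 .
\]
A profile is comparable to $r^{-1}e^{-\sqrt\lambda r}$ at infinity, and $Q(0)>\lambda$. The
function $p=-\psi'/\psi$ satisfies, for $r>0$,
\begin{equation}\label{ric}
p>0,\qquad p'=p^2-\frac2rp+Q-\lambda,\qquad p^2>\lambda-Q .
\end{equation}
The first inequality holds because $r^2\psi p$ increases and then decreases to zero. The last
one holds because $\psi'^2+(Q-\lambda)\psi^2$ is strictly decreasing and tends to zero.

For two profiles $\psi_1,\psi_2$, with data $(\lambda_i,Q_i,p_i)$, we set
\[
G=(Q_2-\lambda_2)-(Q_1-\lambda_1),\qquad Y=p_2-p_1,\qquad P=p_1+p_2 .
\]
The Wronskian identity reads
\begin{equation}\label{wr}
J(r):=r^2\psi_1\psi_2Y=\int_0^r\psi_1\psi_2G\,s^2ds=-\int_r^\infty\psi_1\psi_2G\,s^2ds .
\end{equation}
Hence $\psi_2\succeq\psi_1$ if and only if $J\ge0$. This is the case if $G$ is of type $(+,-)$,
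and it implies $G(0)\ge0$.

To each profile we associate
\[
\Theta=p'+\frac{2p}{3r}+\frac{2}{9r^2}
=\Big(p-\frac2{3r}\Big)^2-\frac2{9r^2}+Q-\lambda .
\]
For a positive solution of \eqref{S}, a differentiation gives the weighted Pohozaev identity
\begin{equation}\label{poho}
\begin{split}
E(r)&:=r^{8/3}\big[u^2(\Theta_1-\tfrac12Q_1)+v^2(\Theta_2-\tfrac12Q_2)\big]\\
&\phantom{:}=\frac43\int_0^rs^{5/3}\Big[\Big(\frac1{9s^2}-\lambda_1\Big)u^2
+\Big(\frac1{9s^2}-\lambda_2\Big)v^2\Big]ds .
\end{split}
\end{equation}
The same identity holds for the scalar solution $U$. In that case $E$ increases, then
decreases, and vanishes at $0$ and at infinity. Therefore
\begin{equation}\label{pohoU}
\Theta_U>\tfrac12U^2\qquad\text{for all $r>0$}.
\end{equation}

The next computation will be used three times.

\begin{lemma}\label{key}
Let $\psi_1,\psi_2$ be profiles, and suppose that $G'=-PG-AY-N$ for some functions $A,N$. If
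$\xi=J/(r^{8/3}\psi_1^2\psi_2^2)$ has a negative local minimum at $r_*>0$, then at $r_*$
\[
4\Theta_1\le A-G+N/Y,\qquad 4\Theta_2\le A+G+N/Y .
\]
\end{lemma}

\begin{proof}
Put $m=2P-\frac8{3r}$. By \eqref{wr}, $\xi'$ is a positive multiple of $\Xi=G+mY$. So at $r_*$
we have $Y<0$, $G=-mY$ and $\Xi'\ge0$. By \eqref{ric}, $Y'=G+(P-\frac2r)Y$. Hence, at $r_*$,
\[
0\le\Xi'=-N+Y\Big[m'+m\Big(2P-m-\frac2r\Big)-A\Big]
=-N+Y\big[2(\Theta_1+\Theta_2)-A\big].
\]
Thus $2(\Theta_1+\Theta_2)\le A+N/Y$. Moreover $\Theta_2-\Theta_1=\frac12mY+G=\frac12G$ at
$r_*$, and both inequalities follow.
\end{proof}

\begin{lemma}\label{cmpU}
Let $\psi$ be a profile with frequency $\lambda$ and potential $Q=\varrho\psi^2$. If $\varrho$
is nondecreasing, then $U_\lambda\succeq\psi$. If $\varrho$ is nonincreasing, then
$\psi\succeq U_\lambda$.
\end{lemma}

\begin{proof}
We may take $\lambda=1$. Let $(\psi_1,\psi_2)=(\psi,U)$ in the first case and
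$(\psi_1,\psi_2)=(U,\psi)$ in the second. In both cases
\[
G=Q_2-Q_1,\qquad G'=-PG-AY-N,\qquad A=Q_1+Q_2,\quad N=|\varrho'|\psi^2\ge0 .
\]
Since $J=O(r^3)$, we have $\xi\to0$ as $r\to0$. In both cases $G\le Q_2\le CU^2$ at infinity,
so \eqref{wr} gives $J\ge-Cr^2U^4$ and $\xi\ge-Cr^{-2/3}$ for large $r$. If $J$ were negative
somewhere, $\xi$ would therefore have a negative minimum. There Lemma \ref{key} gives
$4\Theta_i\le2Q_i$ for $i=1,2$. For the index with $\psi_i=U$, this contradicts \eqref{pohoU}.
\end{proof}

For $Q\in\D$, let $\tau_Q(\lambda)$ be defined like $\tau(\lambda)$, with $Q$ in place of
$U^2$. The minimizer $\psi$ is a profile with potential $\tau_Q(\lambda)Q$. This eigenvalue is
simple, so $\tau_Q$ is smooth on $(0,\infty)$ and $\tau_Q'(\lambda)=1/\langle Q\rangle_{\psi^2}$.
If there is a profile with frequency $\lambda$ and potential $Q$, then $\tau_Q(\lambda)=1$.

\begin{lemma}\label{spec}
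Let $Q\in\D$ be such that $\tau_Q(1)=1$ and $Q/U^2$ is not constant. If $U^2\succeq Q$, then
$\tau_Q<\tau$ on $(0,1)$. If $Q\succeq U^2$, then $\tau_Q<\tau$ on $(1,\infty)$.
\end{lemma}

\begin{proof}
Let $U^2\succeq Q$, and suppose $\tau_Q(\lambda)=\tau(\lambda)=t$ for some $\lambda>0$. Let
$\psi_1,\psi_2$ be the minimizers for $Q$ and $U^2$. Then $G=t(U^2-Q)$ is of type $(+,-)$. So
$\psi_2\succeq\psi_1$, and the ratio is not constant. By \eqref{wr} and Chebyshev's inequality,
\[
\langle Q\rangle_{\psi_1^2}\le\langle Q\rangle_{\psi_1\psi_2}
=\langle U^2\rangle_{\psi_1\psi_2}<\langle U^2\rangle_{\psi_2^2}.
\]
So $\tau_Q-\tau$ has positive derivative at each of its zeros. As it vanishes at $1$, it is
negative on $(0,1)$. If $Q\succeq U^2$, the inequalities are reversed.
\end{proof}

\begin{lemma}\label{ratio}
Let $\lambda_2=\mu_2=1$ and $\tau(\lambda_1)\le b<1$. Then a positive solution of \eqref{S}
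satisfies $v\succeq u$.
\end{lemma}

\begin{proof}
Put $\delta=1-\lambda_1$. We first show that
\begin{equation}\label{gap}
\delta\ge\tfrac32(1-b).
\end{equation}
It is well known that $\|U\|_4^4=4\|U\|_2^2$, and that $\|U\|_4^4$ is the minimum of
$\|\phi\|_{H^1}^4/\|\phi\|_4^4$. The choice $\phi=e^{-2r}$ gives $\|U\|_4^4\le25\pi$. Hence
$\|U\|_3^3\le\|U\|_2\|U\|_4^2\le25\pi/2$, and $\|U\|_3^2<12$. The Sobolev constant
$3(\pi/2)^{4/3}$ exceeds $4$, so $\tau(0)>1/3$. Since $\tau$ is concave,
$b\ge\tau(\lambda_1)\ge\frac13+\frac23\lambda_1$, which is \eqref{gap}.

For $(\psi_1,\psi_2)=(u,v)$ we have $G=(1-b)v^2-(\mu_1-b)u^2-\delta$. If $\mu_1\le b$, then $G$
is decreasing and we are done. So let $\mu_1>b$, and suppose that $J<0$ on a maximal interval
$(r_0,r_1)$. Since $G\to-\delta$, we have $J>0$ for large $r$. Thus $r_1<\infty$ and
$G(r_1)\ge0$. By \eqref{gap},
\begin{equation}\label{vbig}
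v^2\ge\frac{\delta}{1-b}\ge\frac32\qquad\text{on $[0,r_1]$}.
\end{equation}
The function $\xi$ vanishes at $r_0$ and $r_1$, so it has a negative minimum at some
$r_*\in(r_0,r_1)$. Lemma \ref{key} applies with
\[
A=(1-b)v^2+(\mu_1-b)u^2,\qquad N=P\delta .
\]
Since $P\ge|Y|$, we have $N/Y\le-\delta$ at $r_*$. So at that point
\begin{equation}\label{two}
2\Theta_1\le(\mu_1-b)u^2<Q_1,\qquad 2\Theta_2\le(1-b)v^2-\delta<Q_2 .
\end{equation}
Hence $E(r_*)<0$. On the other hand, $\lambda_1,\lambda_2\le1$ and $u^2+v^2$ is decreasing, so
\eqref{poho} gives
\[
E(r)\ge\frac43\,(u^2+v^2)\Big(\frac13\Big)\int_0^rs^{5/3}\Big(\frac1{9s^2}-1\Big)ds\ge0
\qquad\text{for $r\le\frac23$}.
\]
Therefore $r_*>2/3$, and $\Theta_2>-\frac12+v^2-1$ at $r_*$. Together with \eqref{two} this
gives $(1+b)v^2+\delta<3$. But \eqref{gap} and \eqref{vbig} give $(1+b)v^2+\delta\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
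In view of (K1), we have to show that $b<b_-$ and $b<b_*$ whenever $b^2\le\mu_1\mu_2$ and
$(u,v)$ is a positive solution. By (K2), $b<\mu_2$.

Rescale so that $\lambda_2=\mu_2=1$, and suppose $b\ge b_-=\tau(\lambda_1)$. By Lemma
\ref{ratio}, $Q_2/v^2=1+bu^2/v^2$ is nondecreasing. Lemma \ref{cmpU} gives $U\succeq v$, whence
$U^2\succeq Q_2$. The ratio is not constant, because $u$ decays more slowly than $U$. Since
$b^2\le\mu_1$, we have $bQ_2\le Q_1$. Thus $\tau_{bQ_2}(\lambda_1)\ge\tau_{Q_1}(\lambda_1)=1$,
and Lemma \ref{spec} yields the contradiction
\[
b\le\tau_{Q_2}(\lambda_1)<\tau(\lambda_1).
\]

If $b\le\mu_1$, then $b<b_*$ by \eqref{elem}. If $\mu_1<b<\mu_2$, rescale so that
$\lambda_1=\mu_1=1$. Now $G$ is decreasing, so $v\succeq u$, and $Q_1/u^2$ is nonincreasing and
not constant. Lemma \ref{cmpU} gives $u\succeq U$. Hence $Q_1\succeq U^2$, with a nonconstant
ratio. Since $bQ_1\le Q_2$, we conclude as before that
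$b\le\tau_{Q_1}(\Lambda)<\tau(\Lambda)=b_*$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

Throughout this section $b>\mu_1\ge\mu_2$. We begin with a priori information.

\begin{lemma}\label{apriori}
Let $0<\lambda_1\le\lambda_2$ and let $(u,v)$ be a positive solution. Then $v\le u$,
\[
U_{\lambda_2}\succeq v\succeq u\succeq U_{\lambda_1},\qquad
\lambda_2<Q_2(0)\le\lambda_2U(0)^2,\qquad (b-\mu_1)u(0)^2\ge\lambda_2-\lambda_1 .
\]
In particular, the positive solutions form a relatively compact subset of $\HH$ when
$(b,\lambda_1,\lambda_2)$ ranges in a compact subset of
$\{b>\mu_1,\ 0<\lambda_1\le\lambda_2\}$.
\end{lemma}

\begin{proof}
For the pair $(u,v)$, with $\delta=\lambda_2-\lambda_1\ge0$, we have
\[
G+\delta=u^2\big[(b-\mu_1)-(b-\mu_2)v^2/u^2\big].
\]
Suppose that $J<0$ on a maximal interval $(r_0,r_1)$, with $r_1\le\infty$. Then $G(r_0)\le0$.
On this interval both $u^2$ and the bracket decrease, so
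$G+\delta\le\max\{0,G(r_0)+\delta\}\le\delta$. Hence $J$ is nonincreasing there and cannot
return to zero, a contradiction. So $v\succeq u$ and $G(0)\ge0$. This gives the last inequality
of the statement, and also $v(0)\le u(0)$, whence $v\le u$.

Now $Q_1/u^2$ is nonincreasing and $Q_2/v^2$ is nondecreasing, so Lemma \ref{cmpU} gives
$u\succeq U_{\lambda_1}$ and $U_{\lambda_2}\succeq v$. The latter implies
$Q_2(0)\le U_{\lambda_2}(0)^2$. Compactness follows from
$v\le u\le u(0)U_{\lambda_1}/U_{\lambda_1}(0)$ and elliptic estimates.
\end{proof}

\begin{lemma}\label{decr}
If $b\le\mu_1\Lambda$ and $(u,v)$ is a positive solution, then $bu^2-\mu_2v^2$ is decreasing.
\end{lemma}

\begin{proof}
Put $k=b/\mu_2$, $l=b/\mu_1$ and $q=v^2/u^2$, so that $k\ge l>1\ge q$. We must show that
$F=r^2(ku^2p_1-v^2p_2)$ is positive for $r>0$. By \eqref{ric},
\[
F'=r^2u^2\big[k(Q_1-\lambda_1-p_1^2)-q(Q_2-\lambda_2-p_2^2)\big].
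\]
We have $Q_2\le lQ_1$ and $\lambda_2\ge l\lambda_1$. So the bracket is at least
\[
(k-ql)(Q_1-\lambda_1)-kp_1^2+qp_2^2\ \ge\ (ql-2k)p_1^2+qp_2^2,
\]
where we used the last inequality in \eqref{ric}. At a point $r>0$ with $F\le0$ we have
$qp_2\ge kp_1$. There the right-hand side is at least
\[
\big(ql+k^2/q-2k\big)p_1^2\ge2k(\sqrt l-1)p_1^2>0 .
\]
Thus $F'>0$ wherever $F\le0$ and $r>0$. Since $F(0)=0$, it follows that $F>0$ on $(0,\infty)$.
\end{proof}

The radial solutions of \eqref{S} are the fixed points of the compact map
\[
T(u,v)=\big((-\Delta+\lambda_1)^{-1}(Q_1u),\ (-\Delta+\lambda_2)^{-1}(Q_2v)\big)
\]
on $\HH$. We note that
\begin{equation}\label{pos}
\text{solutions which are close in $\HH$ to a positive solution are positive,}
\end{equation}
also when the parameters vary slightly. Indeed, testing the first equation with $u_-$ gives
\[
\|u_-\|_{H^1}^2\le C\,\|Q_1\chi_{\{u<0\}}\|_{3/2}\,\|u_-\|_{H^1}^2,
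\]
and the norm in $L^{3/2}$ is small. The same applies to $v$. We call a compact set $K$ of
positive solutions {\sl essential} if it has a bounded neighborhood in $\HH$ whose closure
contains no other solution, and on which the Leray--Schauder degree of $I-T$ is nonzero.

The following proposition plays the role of a subsolution principle.

\begin{proposition}\label{sub}
Let $\sigma_1,\sigma_2\in\D$ be such that $\sigma_2\succeq\sigma_1$ and $\sigma_2/\sigma_1$ is
not constant. Let $\uu,\uv$ be profiles with frequencies $\ell_1<\lambda_2$ and potentials
$\mu_1\sigma_1+b\sigma_2$ and $b\sigma_1+\mu_2\sigma_2$, respectively. Assume that
\[
\uu^2\succeq\sigma_1,\qquad \uv^2\succeq\sigma_2,\qquad \uv\succeq\uu .
\]
Then \eqref{S} has an essential set of positive solutions for every
$\lambda_1\in(\ell_1,\lambda_2)$.
\end{proposition}

\begin{proof}
Fix $\ell\in(\ell_1,\lambda_2)$. Let $\K$ be the set of triples $(\lambda_1,u,v)$ such that
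$\lambda_1\in[\ell,\lambda_2]$ and $(u,v)$ is a positive solution with $u\succeq\uu$ and
$v\succeq\uv$. For any positive solution, let $G_1,J_1$ and $G_2,J_2$ be the functions in
\eqref{wr} for the pairs $(\uu,u)$ and $(\uv,v)$. With
\[
f=u^2-\sigma_1,\quad g=v^2-\sigma_2,\quad m_1=u\uu,\quad m_2=v\uv,\quad
\delta=\lambda_1-\ell_1>0,
\]
we have
\[
G_1=\mu_1f+bg-\delta,\qquad G_2=bf+\mu_2g,\qquad \int m_1G_1=\int m_2G_2=0 .
\]

{\sl Step 1. On $\K$ we have $g(0)>0$, and $J_i/r^3$ is positive on $[0,\infty)$ for $i=1,2$.}

On $\K$ we have $J_i\ge0$, and $f/\sigma_1$ and $g/\sigma_2$ are nonincreasing. By Lemma
\ref{apriori}, $m_1/m_2$ is nondecreasing. Hence
\[
\frac1{4\pi}\int m_1G_2=\int_0^\infty\frac{m_1}{m_2}J_2'\,dr
=-\int_0^\infty J_2\Big(\frac{m_1}{m_2}\Big)'dr\le0 .
\]
There is no boundary term, because $J_2m_1/m_2\le\int_r^\infty m_1|G_2|s^2ds$. Since
$(b^2-\mu_1\mu_2)g=b(G_1+\delta)-\mu_1G_2$, it follows that $Z_1:=\int m_1g>0$. The function
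$g$ is of type $(+,-)$ and $m_2/m_1$ is nonincreasing, so $Z_2:=\int m_2g>0$ as well. Also
$g(0)>0$.

For a positive weight $w$, put $M_w(r)=\int_{|x|<r}w\big/\int w$. Chebyshev's inequality gives
\[
\int_{|x|<r}m_if\ge M_{m_i\sigma_1}(r)\int m_if,\qquad
\int_{|x|<r}m_ig\ge M_{m_i\sigma_2}(r)\,Z_i .
\]
We insert these bounds in \eqref{wr}, and we eliminate $\int m_if$ by means of
$\int m_iG_i=0$. The result is
\begin{align*}
4\pi J_1&\ge bZ_1\big(M_{m_1\sigma_2}-M_{m_1\sigma_1}\big)
+\delta\big(M_{m_1\sigma_1}-M_{m_1}\big)\int m_1,\\
4\pi J_2&\ge \mu_2Z_2\big(M_{m_2\sigma_2}-M_{m_2\sigma_1}\big).
\end{align*}
Here $M_{m_1\sigma_1}\ge M_{m_1}$. Since $\sigma_2/\sigma_1$ is nonincreasing and not constant,
$M_{m_i\sigma_2}-M_{m_i\sigma_1}$ is positive for $r>0$, and it is at least $cr^3$ near $0$ for
some $c>0$. This proves the claim.

{\sl Step 2. The set $\K$ is compact and isolated.}

By Lemma \ref{apriori}, $\K$ is relatively compact. By Step 1, $u(0)^2\ge v(0)^2>\sigma_2(0)$ on
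$\K$. So limits are positive solutions, and they belong to $\K$.

Let now $(\lambda_1^n,u_n,v_n)$ be radial solutions, with $\lambda_1^n\in[\ell,\lambda_2]$,
which converge to a point of $\K$. They are positive for large $n$, by \eqref{pos}, and they
converge locally uniformly. Lemma \ref{apriori} gives $v_n\le u_n\le Ce^{-\sqrt\ell\,r}$. On the
other hand, $\sigma_1\ge c\,\uu^2\ge c'r^{-2}e^{-2\sqrt{\ell_1}\,r}$ for large $r$. So there is
$R$, independent of $n$, such that $G_1^n$ and $G_2^n$ are negative for $r\ge R$. By
\eqref{wr}, $J_i^n>0$ for $r\ge R$. On $[0,R]$ the functions $J_i^n/r^3$ converge uniformly to a
positive limit, by Step 1. Hence $(\lambda_1^n,u_n,v_n)\in\K$ for large $n$.

{\sl Step 3. The degree.}

By Step 2, $\K$ has a bounded neighborhood in $[\ell,\lambda_2]\times\HH$ whose closure contains
no other solution. The degree of $I-T$ on its slices does not depend on $\lambda_1$, and we
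compute it at $\lambda_1=\lambda_2$.

The function $(b\sigma_1+\mu_2\sigma_2)/\uv^2$ is nondecreasing. So Lemma \ref{cmpU} gives
$U_{\lambda_2}\succeq\uv\succeq\uu$. By (K3), the slice of $\K$ consists exactly of
$(c_1U_{\lambda_2},c_2U_{\lambda_2})$. The linearized operator at this solution is
\[
-\Delta+\lambda_2-(I+2H)U_{\lambda_2}^2,\qquad
H=\begin{pmatrix}\mu_1c_1^2&bc_1c_2\\ bc_1c_2&\mu_2c_2^2\end{pmatrix}.
\]
The eigenvalues of $H$ are $1$ and $\det H<0$. So the operator splits into
$-\Delta+\lambda_2-3U_{\lambda_2}^2$ and $-\Delta+\lambda_2-tU_{\lambda_2}^2$ with $t<1$.
Neither has a radial kernel, and the degree is $\pm1$. As $\ell$ is arbitrary, the proof is
complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $b_-<\mu_2\le\sqrt{\mu_1\mu_2}\le\mu_1<b_*$. So Theorem \ref{weak} and (K2) give
$\B\cap(0,\mu_1]=(0,b_-)$. Define
\[
b_+=\inf\big(\B\cap(\mu_1,\infty)\big).
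\]
By (K1), $b_+\le b_*$. If $b\in\B$ and $b>\mu_1$, Lemma \ref{apriori} gives
\[
\lambda_2-\lambda_1\le(b-\mu_1)u(0)^2\le(1-\mu_1/b)\,\lambda_2U(0)^2 .
\]
Hence $b_+>\mu_1$. This proves (ii). For (i), we show that
\begin{equation}\label{ess}
\text{\eqref{S} has an essential set of positive solutions for every $b>b_+$.}
\end{equation}

Since $b_+\le b_*<\mu_1\Lambda$, there is $b'\in\B$ with $\mu_1<b'<\min\{b,\mu_1\Lambda\}$. Let
$(u,v)$ be a positive solution for the coupling $b'$, with potentials $Q_1,Q_2$. Put
\[
\sigma_1=u^2,\qquad \sigma_2=\frac{b'}{b}\,v^2,\qquad \uu=u .
\]
Then $\mu_1\sigma_1+b\sigma_2=Q_1$, and $b\sigma_1+\mu_2\sigma_2=Q_2+D$, where
\[
D=\frac{b-b'}{b}\big[(b-b')u^2+(b'u^2-\mu_2v^2)\big].
\]
By Lemmas \ref{apriori} and \ref{decr}, $D$ is positive and decreasing. So the largest
eigenvalue $\lambda_2'$ of $\Delta+Q_2+D$ exceeds $\lambda_2$. Let $\uv$ be its positive
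eigenfunction. For the pair $(v,\uv)$, the function $G=D-(\lambda_2'-\lambda_2)$ is decreasing.
Hence $\uv\succeq v\succeq\uu$. Moreover $v/u$ is not constant, because $\lambda_1<\lambda_2$.

All the assumptions of Proposition \ref{sub} hold, with $(\lambda_1,\lambda_2')$ in place of
$(\ell_1,\lambda_2)$. We obtain an essential set for the coupling $b$ and the frequencies
$(\lambda_1\lambda_2'/\lambda_2,\lambda_2')$. Their ratio is $\Lambda$, so \eqref{ess} follows
by scaling.

It remains to consider the endpoint. Let $(u_n,v_n)$ be positive solutions for parameters
converging to $(b,\lambda_1,\lambda_2)$, with $b>\mu_1$ and $0<\lambda_1<\lambda_2$. By Lemma
\ref{apriori}, a subsequence converges in $\HH$, and uniformly, to a nonnegative solution
$(u,v)$ with $u>0$. If $v\equiv0$, then $u=U_{\lambda_1}/\sqrt{\mu_1}$, and
$\tau_{Q_2}(\lambda_2)=1$ in the limit. This means that $b=b_*$. Therefore
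\begin{equation}\label{limit}
\text{the limit is a positive solution whenever $b\ne b_*$.}
\end{equation}
Letting $b\downarrow b_+$ gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{asym}}\label{sec5}

Let $(u,v)$ be a positive radial solution of \eqref{S0}. Then $v$ decays exponentially. The
function $w=ru$ solves $w''=-v^2w$, and $w'\to0$. So $w$ increases to a finite positive limit.
Both $u$ and $v$ are strictly decreasing, and $-v'/v$ is comparable to $\min\{r,1\}$. Identity
\eqref{wr} remains valid for two such functions $u$, with frequency zero, and for two such
functions $v$.

\begin{lemma}\label{uniq}
Problem \eqref{S0} has at most one positive radial solution.
\end{lemma}

\begin{proof}
Let $(u,v)$ and $(\tilde u,\tilde v)$ be two solutions. Put
$(u_\theta,v_\theta)(r)=\theta(\tilde u,\tilde v)(\theta r)$. Then $v_\theta$ has frequency
$\theta^2$ and potential $u_\theta^2$. For large $\theta$ we have $v_\theta\succeq v$. Let
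$\theta_*\ge1$ be the smallest number such that $v_\theta\succeq v$ for all
$\theta\ge\theta_*$, and suppose that $\theta_*>1$.

At $\theta=\theta_*$, the function $v_\theta^2-v^2$ is of type $(+,-)$, so $u_\theta\succeq u$.
Hence $u_\theta^2-u^2=u^2(u_\theta^2/u^2-1)$ is strictly decreasing while it is positive, and
it stays nonpositive afterwards. For the pair $(v,v_\theta)$ we have
$G=u_\theta^2-u^2-(\theta^2-1)$. This function is negative for large $r$, and
$\int vv_\theta G=0$. So $G$ is positive on some interval $[0,R)$ and negative on $(R,\infty)$.
Thus $J/r^3>0$ on $[0,\infty)$. For $\theta$ near $\theta_*$, $G$ is negative outside a fixed
ball, so this inequality persists. That contradicts the definition of $\theta_*$.

Hence $\tilde v\succeq v$, and by symmetry $\tilde v/v$ is constant. Since
$\int u\tilde u(\tilde v^2-v^2)=0$, we get $\tilde v=v$, and then $\tilde u=u$.
\end{proof}

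After a scaling and a multiplication by $\sqrt b$, system \eqref{S} becomes
\begin{equation}\label{norm}
-\Delta u+\kappa^2u=(\alpha_1u^2+v^2)u,\qquad -\Delta v+v=(u^2+\alpha_2v^2)v,
\end{equation}
with $\kappa^2=1/\Lambda$ and $\alpha_i=\mu_i/b$. We assume $0<\alpha_2\le\alpha_1<1$. Suppose
that $u\in H^1$ is a positive radial solution of $-\Delta u+\kappa^2u=Qu$, where $Q>0$ decays
exponentially. Then $h=re^{\kappa r}u$ is bounded and solves $h''-2\kappa h'=-Qh$. Hence
\begin{equation}\label{h}
h'(r)=\int_r^\infty e^{-2\kappa(s-r)}Q(s)h(s)\,ds>0 .
\end{equation}

To construct solutions, we penalize the term $\alpha_1u^3$.

\begin{lemma}\label{pen}
Let $0<\eta<1/24$. For $\kappa\in(0,1)$ and small $\alpha_1$, the system
\begin{equation}\label{pensys}
-\Delta u+\kappa^2u=\big(\min\{\alpha_1u^2,\eta r^{-2}\}+v^2\big)u,\qquad
-\Delta v+v=(u^2+\alpha_2v^2)v
\end{equation}
has a positive solution in $\HH$ with $v\le Ce^{-r/2}$, where $C$ is an absolute constant. As
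$\kappa,\alpha_1\to0$, these solutions converge locally uniformly to a positive radial solution
$(u_0,v_0)$ of \eqref{S0}.
\end{lemma}

\begin{proof}
Put $\|(u,v)\|^2=\int|\nabla u|^2+\kappa^2u^2+|\nabla v|^2+v^2$ and
\[
g(r,t)=\min\{\alpha_1t^2,\eta r^{-2}\}\,t_+,\qquad \Gamma(r,t)=\int_0^tg(r,s)\,ds .
\]
Then $0\le2\Gamma\le gt\le\eta t^2/r^2$. Consider on $\HH$ the functional
\[
I(u,v)=\frac12\|(u,v)\|^2-\int\Big(\Gamma(r,u)+\frac12u_+^2v_+^2+\frac{\alpha_2}4v_+^4\Big).
\]
By Hardy's inequality,
\[
4I(u,v)-\langle I'(u,v),(u,v)\rangle\ge(1-4\eta)\|(u,v)\|^2 .
\]
Since radial functions embed compactly in $L^4$, the Palais--Smale condition holds. The
functional has the mountain pass geometry. Testing with multiples of a fixed pair
$(\phi,\phi)$, $\phi\ge0$, bounds the mountain pass level by an absolute constant. We obtain a
nontrivial nonnegative solution of \eqref{pensys} with $\|(u,v)\|\le C$.

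If $u\equiv0$, then $\|v\|_{H^1}^2\ge c/\alpha_2$, which is impossible for small $\alpha_1$. So
$u>0$. The first equation gives
\[
(1-4\eta)\|\nabla u\|_2^2\le\int u^2v^2\le C\|\nabla u\|_2^2\|v\|_3^2 .
\]
Hence $\|v\|_3\ge c>0$, and $v>0$. The bound on the norm implies $u^2+v^2\le C/r$. By elliptic
estimates it also gives uniform local bounds. The second equation and the maximum principle
then yield $v\le Ce^{-r/2}$.

Along subsequences, the solutions converge locally uniformly to a radial solution of
\eqref{S0} with $v\not\equiv0$. The second equation of \eqref{S0} then forces $u\not\equiv0$.
So the limit is positive, and it is unique by Lemma \ref{uniq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
The first assertion follows from Lemmas \ref{uniq} and \ref{pen}. Note that
$r^2u_0^2\uparrow\gamma$. To prove (i), let $\kappa\to0$ along a sequence, and suppose that
\[
\alpha_1\log\Lambda=2\alpha_1\log(1/\kappa)\to L\in(0,\infty].
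\]
It suffices to show that \eqref{norm} eventually has no positive solution if $L>1/\gamma$, and
eventually has one if $L<1/\gamma$.

Assume that positive solutions exist along a subsequence. In \eqref{h} we have
$Q\ge\alpha_1h^2e^{-2\kappa s}s^{-2}$. Since $h$ is increasing and $e^{-y}\ge1-\sqrt y$,
\[
h'(r)\ge\alpha_1h(r)^3\int_r^\infty e^{-4\kappa s}s^{-2}ds
\ge\alpha_1h(r)^3\Big(\frac1r-4\sqrt{\frac\kappa r}\Big).
\]
An integration from $r$ to $1/\kappa$ gives
$h(r)^{-2}\ge2\alpha_1\big(\log\frac1{\kappa r}-8\big)$. Hence
\begin{equation}\label{upper}
\limsup\ r^2u(r)^2\le1/L\qquad\text{for each fixed $r>0$}.
\end{equation}
In the present normalization, Lemma \ref{apriori} gives
\[
v\le u,\qquad \tfrac12\le u(0)^2\le U(0)^2,\qquad u\ge u(0)\,U/U(0).
\]
So \eqref{upper} forces $L<\infty$, and therefore $\alpha_1\to0$. A subsequence converges
locally uniformly to a radial solution $(u,v)$ of \eqref{S0} with $u>0$ and $r^2u^2\le1/L$. As
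$u$ cannot be harmonic, $v>0$. Hence $u=u_0$ and $L\le1/\gamma$.

Now let $L<1/\gamma$, so that $\alpha_1\to0$. Choose $\eta<1/24$ with $L<(1-12\eta)/\gamma$. Let
$(u,v)$ be given by Lemma \ref{pen}, and let $Q$ be the potential in the first equation of
\eqref{pensys}. For $R\ge1$ large, independent of $\kappa$, we have $r^2Q\le2\eta$ on
$[R,\infty)$. There the function $\zeta=rh'/h>0$ satisfies
\[
r\zeta'=\zeta-\zeta^2+2\kappa r\zeta-r^2Q\ge\zeta(1-\zeta)-2\eta .
\]
The last expression is positive when $\zeta=4\eta$. So if $\zeta$ reached $4\eta$, it would
stay above this value, and $h$ would be unbounded. Therefore
$h(s)\le(s/r)^{4\eta}h(r)$ for $s\ge r\ge R$. We use this in \eqref{h}, together with
$Q\le Ce^{-s}+\alpha_1h^2e^{-2\kappa s}s^{-2}$, and we get
\[
h'\le Ce^{-r}h+\frac{\alpha_1}{1-12\eta}\,\frac{e^{-2\kappa r}}{r}\,h^3
\qquad\text{for $r\ge R$}.
\]
The function $h^{-2}$ is decreasing, so an integration yields
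\[
\inf_{r>0}h(r)^{-2}\ge(1-Ce^{-R})\,h(R)^{-2}
-\frac{2\alpha_1}{1-12\eta}\Big(\log\frac1\kappa+1\Big),
\]
where $C$ is an absolute constant. By Lemma \ref{pen}, $h(R)^2\to R^2u_0(R)^2\le\gamma$. For $R$
large, the right-hand side therefore has a positive limit. So $h$ is bounded uniformly, and
\[
\alpha_1r^2u^2\le\alpha_1\sup h^2\to0 .
\]
The penalization is eventually inactive, and $(u,v)$ solves \eqref{norm}. This proves the limit
in (i). The inequality $b_+<b_*$ for large $\Lambda$ follows from \eqref{elem}.

Finally, let $b_+<b<b_*$. Keep $b$ and $\lambda_2$ fixed, and let the first frequency vary in
$[\ell,\lambda_1]$. By (i) and Theorem \ref{main}, we can choose $\ell>0$ so small that there is
no positive solution at $\ell$. On the whole interval we have $b<b_*$, because $\tau$ is
increasing. By \eqref{limit} and \eqref{pos}, the positive solutions form a compact and
isolated set. By homotopy invariance, their total degree at $\lambda_1$ is zero. By
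\eqref{ess}, an isolated part of them has nonzero degree. So there is a further positive
solution, which proves (ii).
\end{proof}

\section{Proof of Theorem \ref{semi}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{semi}]
By symmetry we may assume $V(z)<W(z)$. We consider \eqref{S} with $\lambda_1=V(z)$,
$\lambda_2=W(z)$ and $\mu_1=\mu_2=1$.

(a) Testing the equations with the solution shows that $(u_\eps,v_\eps)(x_\eps+\eps x)$ is
bounded in $H^1\times H^1$. By elliptic estimates, a subsequence converges locally uniformly to
a nonnegative solution of \eqref{S} in $H^1\times H^1$. If the conclusion failed, we could
arrange that both components of the limit are positive at the origin. They would then be
positive everywhere, against Theorem \ref{main}(ii).

(b) Let $K$ be the essential set given by \eqref{ess}. Define $T_\eps$ like $T$, with
$V(z+\eps x)$ and $W(z+\eps x)$ in place of $\lambda_1$ and $\lambda_2$. These are compact maps
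on $\HH$. The nonlinearity sends bounded subsets of $\HH$ to relatively compact subsets of
$H^{-1}\times H^{-1}$, and the resolvents converge strongly as $\eps\to0$. Hence $T_\eps\to T$
uniformly on bounded sets. So, for small $\eps$, $I-T_\eps$ has nonzero degree on the
neighborhood of $K$ which appears in the definition of an essential set.

We obtain fixed points of $T_\eps$ whose distance from $K$ tends to zero. They are positive, by
the argument for \eqref{pos}. By elliptic estimates, they also approach $K$ locally uniformly.
Since $K$ is a compact set of positive solutions, the values of both components at the origin
stay away from zero. Scaling back gives the required solutions of \eqref{Seps}.
\end{proof}

\end{document}
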